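\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defit}[1]{\textsf{#1}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\laurent}{K(\!(x)\!)}
\newcommand{\val}{\mathsf v}
\DeclareMathOperator{\ord}{ord}

\title[Mahler series with multiplicative coefficients]{An elementary proof of the classification of Mahler series with multiplicative coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
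\subjclass[2020]{Primary 11B85; Secondary 11N64, 39A06}
\keywords{Mahler series, multiplicative sequences, regular sequences, quasi-polynomials}

\begin{document}

\begin{abstract}
Bell and Smertnig showed that, in characteristic $0$, a Mahler series with multiplicative coefficients is regular, and they determined its coefficients explicitly.
We give a short proof of their theorem from linear algebra and elementary number theory.
It needs no version of Cobham's theorem, no theory of Mahler denominators, and no prior classification of multiplicative sequences.
In particular, the rational and the automatic case, which are inputs to the original proof, come out as consequences.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic $0$.
We call a $K$-valued sequence $f$ \defit{multiplicative} if $f(mn)=f(m)f(n)$ for all coprime positive integers $m$ and $n$.
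Such a sequence can be prescribed freely on the prime powers, but little of this freedom survives once its generating series has to satisfy a functional equation.
A first instance is due to B\'ezivin \cite{Bez95} over $\C$, and to Bell, Bruin, and Coons in general.

\begin{theorem}[\cite{BBC12}] \label{t:algebraic}
If $f\colon \N \to K$ is multiplicative and $\sum_{n \ge 1} f(n)x^n$ is algebraic over $K(x)$, then $f(n)=n^r\chi(n)$ with an integer $r \ge 0$ and a multiplicative eventually periodic $\chi$.
\end{theorem}

A second instance concerns automatic sequences.
Following work of Klurman and Kurlberg \cite{KK19} and of Konieczny \cite{Kon19}, the multiplicative ones were determined by Konieczny, Lema\'nczyk, and M\"ullner.

\begin{theorem}[\cite{KLM22}] \label{t:automatic}
If $f\colon \N \to \C$ is multiplicative and automatic, then there is a prime $p$ such that $f(p^im)=g(i)\chi(m)$ for $i \ge 0$ and $p \nmid m$, where $g$ and $\chi$ are eventually periodic, $g(0)=1$, and $\chi$ is multiplicative.
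\end{theorem}

Rational series and generating series of automatic sequences are both Mahler series (definitions are in Section~\ref{sec:preliminaries}).
Bell and Smertnig recently settled the problem for this larger class, and the purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.3]{BS26}}] \label{t:main}
Let $K$ be a field of characteristic $0$ and $k \ge 2$.
Suppose that $F=\sum_{n \ge 0} f(n)x^n \in K[[x]]$ is $k$-Mahler and that $f$ is multiplicative.
Then $f$ is $k$-regular, and
\begin{equation} \label{eq:main}
f(p^im)=g(i)\,m^r\chi(m) \qquad (i \ge 0,\ m \in \N,\ p \nmid m)
\end{equation}
for some prime $p$, some linear recurrence sequence $g\colon \Z_{\ge 0} \to K$ with $g(0)=1$, some integer $r \ge 0$, and some multiplicative eventually periodic $\chi\colon \N \to K$.
\end{theorem}

Any prime divisor of $k$ can serve as $p$.
Comparing two of them gives the following, which is also in \cite{BS26}.

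\begin{corollary} \label{c:composite}
If, in Theorem~\ref{t:main}, the base $k$ has two distinct prime divisors, then $f(n)=n^r\psi(n)$ for all $n \ge 1$, with $r \ge 0$ and $\psi$ multiplicative and eventually periodic.
In particular, the series $F$ is rational.
\end{corollary}

The proof in \cite{BS26} rests on five substantial results: Theorems~\ref{t:algebraic} and~\ref{t:automatic}, a lifting theorem for regular sequences \cite{Bel05}, Cobham's theorem for Mahler series \cite{AB17}, and the description of regular series by their Mahler denominators \cite{ABS23}.
It also develops a calculus of Mahler denominators, and one of its two cases requires division rings of Mahler operators.
None of this is used here.

Our proof has two independent halves.
In Section~\ref{sec:regular} we assume that $f$ is $k$-regular.
Minimizing a dimension over arithmetic progressions yields kernel sequences $w$ satisfying an equation $\sum_m c_m w(nm+j)=0$ in two variables $n$ and $j$.
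Taking differences shows that they are quasi-polynomials, and multiplicativity spreads this property over all residue classes prime to $p$.
In Section~\ref{sec:mahler} we prove regularity.
The kernel of a Mahler series has coordinates in $K(x)$, and we need a common denominator for them.
One auxiliary prime $q$ gives a relation between these coordinates, and this relation bounds all their poles.
It does not matter whether $f$ is completely multiplicative at $q$.

Several ideas are borrowed.
The series $\sum_{\omega^q=1}F(\omega x)-qf(q)F(x^q)$, the observation that it is a series in $x^{q^2}$, the use of twists to separate singularities, and the iteration of $\beta \mapsto \beta^q$ come from \cite[Sections 5 and 7]{BS26}; we apply them to the kernel instead of the Mahler denominator.
Relating regularity to poles under Cartier operators follows \cite{Kis15,BCCD19}, and Lemma~\ref{l:criterion} is essentially Becker's argument \cite{Bec94}.
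Discarding the multiples of $p$ is a step in both \cite{KLM22} and \cite{BS26}, and the final paragraph of Section~\ref{sec:regular} adapts an argument in \cite[Section 3]{KLM22}.
Konieczny \cite[Section 3]{Kon19} restores coprimality by passing to an input that the automaton cannot distinguish from the given one; Lemma~\ref{l:seed} uses a linear relative of this device.
The differencing in that lemma is the classical method for functional equations of Fr\'echet type, see for instance \cite{Kem57}.

\smallskip
\noindent\textbf{Notation.}
The field $K$ of characteristic $0$ and the integer $k \ge 2$ are fixed, and $\N=\{1,2,\dots\}$.
The letters $N$ and $N'$ always stand for powers $k^e$ with $e \ge 0$.
We write $\val_p$ for the $p$-adic valuation.
Multiplicativity puts no condition on $f(0)$.

\section{Preliminaries} \label{sec:preliminaries}

Besides the Chinese remainder theorem, we need two facts from elementary number theory.
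First, for every $m \in \N$ there is a prime $q \equiv 1 \pmod m$.
Second, if $u>1$ and $u \equiv 1 \pmod{2k}$, then lifting the exponent gives
\begin{equation} \label{eq:lte}
\val_\ell(u^i-1)=\val_\ell(u-1)+\val_\ell(i) \qquad\text{for all $i \in \N$ and all primes $\ell \mid k$}.
\end{equation}

\subsection{Linear recurrence sequences and quasi-polynomials}
Let $S$ be the shift on sequences $w\colon \Z_{\ge 0} \to K$, so that $(Sw)(m)=w(m+1)$.
A \defit{linear recurrence sequence} (\defit{LRS}) is a sequence annihilated by a nonzero polynomial in $S$.

\begin{definition}
For $L \in \N$, let $\cP_L$ be the space of sequences $w$ such that, on each residue class modulo $L$, the values $w(m)$ with $m \ge L$ are given by a polynomial in $m$ of degree less than $L$.
A \defit{quasi-polynomial} is a sequence lying in some $\cP_L$.
\end{definition}

Thus we allow finitely many exceptional terms.
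The space $\cP_L$ is finite-dimensional and is contained in $\cP_{L'}$ if $L \mid L'$.
Together with $w$ it contains $m \mapsto w(nm+j)$ for all $n \ge 1$ and $j \ge 0$.
Conversely, if $m \mapsto w(nm+j)$ is a quasi-polynomial for one $n$ and all $0 \le j<n$, then so is $w$.
Finally, if $(S^{L_1}-1)\cdots(S^{L_t}-1)w$ is eventually zero, with $L_i \in \N$, then $w$ is a quasi-polynomial, because this operator divides $(S^{L_1\cdots L_t}-1)^t$.

\subsection{Mahler series and regular sequences}
Let $F=\sum_{n \ge 0}f(n)x^n \in K[[x]]$.

\begin{definition}
The series $F$ is \defit{$k$-Mahler} if, for some $s \ge 1$ and $P_0,\dots,P_s \in K[x]$ with $P_0 \ne 0$,
\begin{equation} \label{eq:mahler}
P_0(x)F(x)=\sum_{i=1}^s P_i(x)F(x^{k^i}).
\end{equation}
The \defit{$k$-kernel} of $f$ consists of the sequences $f_{N,b}\colon m \mapsto f(Nm+b)$ with $0 \le b<N$.
The sequence $f$ is \defit{$k$-regular} \cite{AS92} if its kernel spans a finite-dimensional $K$-vector space, and \defit{$k$-automatic} if its kernel is finite.
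\end{definition}

For generating series it is convenient to allow all $b \in \Z$.
We put $f(n)=0$ for $n<0$ and
\[
F_{N,b} \coloneqq \sum_{m \in \Z} f(Nm+b)x^m \in \laurent.
\]
For $0 \le j<k$, the \defit{Cartier operator} $\Delta_j$ on $\laurent$ sends $\sum_m c(m)x^m$ to $\sum_m c(km+j)x^m$.
Comparing coefficients, we find for all $A$, $G \in \laurent$ that
\begin{gather}
F_{N,b+N}=x^{-1}F_{N,b}, \qquad \Delta_jF_{N,b}=F_{kN,Nj+b}, \label{eq:sections}\\
\Delta_j\big(A(x)G(x^k)\big)=(\Delta_jA)\,G, \qquad G(x)=\sum_{j=0}^{k-1}x^j(\Delta_jG)(x^k). \label{eq:cartier}
\end{gather}

\begin{lemma} \label{l:criterion}
If all $F_{N,b}$ lie in one finitely generated $K[x^{\pm 1}]$-submodule of $\laurent$, then $f$ is $k$-regular.
\end{lemma}

\begin{proof}
By \eqref{eq:sections}, the $K$-span of the $F_{N,b}$ is a $K[x^{\pm1}]$-module stable under all $\Delta_j$.
As $K[x^{\pm1}]$ is noetherian, this module has finitely many generators $H_1=F,H_2,\dots,H_t$.
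By \eqref{eq:cartier} we can write $H_i(x)=\sum_l A_{il}(x)H_l(x^k)$ with Laurent polynomials $A_{il}$.
Choose $C \in \N$ such that all their exponents lie in $[-C,C]$.
For $|m| \le C$, the exponents of $\Delta_j(x^mA_{il})$ again lie in $[-C,C]$.
So the $K$-span of the finitely many series $x^mH_i$ with $|m| \le C$ is stable under all $\Delta_j$.
It contains $F$, and hence every $F_{N,b}$ with $0 \le b<N$.
\end{proof}

\section{Regular sequences with multiplicative values} \label{sec:regular}

This section describes a multiplicative regular sequence away from one prime.

\begin{proposition} \label{p:regular}
Let $f$ be $k$-regular and multiplicative, and let $p$ be a prime divisor of $k$.
Then there are $r \ge 0$ and a multiplicative $\chi\colon \N \to K$, periodic or eventually zero, such that $f(m)=m^r\chi(m)$ whenever $p \nmid m$.
\end{proposition}

For the rest of the section, let $h(n)=f(n)$ if $p \nmid n$ and $h(n)=0$ if $p \mid n$.
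Then $h$ is multiplicative.
For $N>1$, the sequence $h_{N,b}$ is zero if $p \mid b$ and equals $f_{N,b}$ otherwise.
Hence the span $E$ of the kernel of $h$ is finite-dimensional.
We begin by finding quasi-polynomials in this kernel.

\begin{lemma} \label{l:seed}
There are $Q \in \N$ coprime to $k$ and $s \in \Z$ such that $h_{N,b}$ is a quasi-polynomial whenever $0 \le b<N$ and $b \equiv sN \pmod Q$.
\end{lemma}

\begin{proof}
For $Q$ coprime to $k$ and $s \in \Z$, let $E(s,Q) \subseteq E$ be the span of all $h_{N,b}$ with $0 \le b<N$ and $b \equiv sN \pmod Q$, where $N$ varies.
Fix $(s,Q)$ such that $\dim E(s,Q)$ is minimal.
The evaluations at $1,\dots,\dim E+1$ are linearly dependent on $E$, so there are $t \ge 1$ and $c_1,\dots,c_t \in K$ with $c_t \ne 0$ and
\begin{equation} \label{eq:relation}
\sum_{m=1}^t c_mw(m)=0 \qquad\text{for all } w \in E.
\end{equation}
Put $M \coloneqq kQ\,t!$.
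We claim that every $w \in E(s,Q)$ satisfies
\begin{equation} \label{eq:frechet}
\sum_{m=1}^t c_mw(nm+j)=0 \qquad\text{whenever } n \equiv 1 \ (\mathrm{mod}\ M) \text{ and } 0 \le j<n.
\end{equation}

Given $n$ and $j$, choose $s'$ with $s' \equiv s \pmod Q$ and $s' \equiv -j \pmod{n^2}$.
Then $E(s',Qn^2) \subseteq E(s,Q)$, and minimality forces equality.
It therefore suffices to check \eqref{eq:frechet} for $w=h_{N,b}$ with $0 \le b<N$ and $n^2 \mid Nj+b$.
Write $Nj+b=nb'$, so that $0 \le b'<N$ and $n \mid b'$.
For $1 \le m \le t$, the integer $Nm+b'$ is coprime to $n$, because $Nm$ is.
Thus
\[
w(nm+j)=h\big(n(Nm+b')\big)=h(n)\,h_{N,b'}(m),
\]
and \eqref{eq:frechet} follows from \eqref{eq:relation} applied to $h_{N,b'}$.

Now let $w \in E(s,Q)$, extended by zero to $\Z$.
For $1 \le i<t$, consider the commuting operators
\[
(\partial_i\Phi)(n,j) \coloneqq \Phi(n+M,j-iM)-\Phi(n,j)
\]
on functions $\Phi\colon \Z^2 \to K$.
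The operator $\partial_i$ turns $w(nm+j)$ into $\big((S^{(m-i)M}-1)w\big)(nm+j)$, which is zero for $m=i$.
Applying $\partial_1\cdots\partial_{t-1}$ to \eqref{eq:frechet} thus leaves only the term $m=t$, and we get
\[
\Big(\prod_{i=1}^{t-1}\big(S^{(t-i)M}-1\big)w\Big)(nt+j)=0
\qquad\text{if } n \equiv 1 \ (\mathrm{mod}\ M) \text{ and } t^2M \le j<n.
\]
Here the lower bound on $j$ ensures that \eqref{eq:frechet} holds at every pair involved.
Each large integer can be written as $nt+j$ with $n \equiv 1 \pmod M$ and $t^2M \le j<t^2M+tM \le n$.
So $w$ is a quasi-polynomial.
\end{proof}

To reach the other kernel sequences, we need a power of a large prime in the \defit{support} $\{\,n : h(n) \ne 0\,\}$ of $h$.

\begin{lemma} \label{l:support}
If $h$ is not eventually zero, then there are infinitely many primes $q$ such that $h(q^i) \ne 0$ for some $i \ge 1$.
\end{lemma}

\begin{proof}
Choose $N$ such that $E$ is spanned by the kernel sequences $h_{N',b'}$ with $N'<N$.
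Let $n=Nm+b$, with $0 \le b<N$, be in the support.
Since $h_{N,b}(m) \ne 0$, some $n'=N'm+b'$ with $0 \le b'<N'<N$ is in the support as well.
The integer
\[
(N/N')n'-n=(N/N')b'-b
\]
has absolute value less than $N$.
It is nonzero, because $p$ divides $N/N'$ but not $n$.
Hence for every $n$ in the support there is an $n'$ in the support with $\gcd(n,n')<N$ and $n' \ge \lfloor n/N \rfloor$.

Suppose that the lemma fails, so that only finitely many primes divide elements of the support.
As the support is infinite, the set $\Sigma$ of primes $q$ for which $\val_q$ is unbounded on it is finite and nonempty.
By multiplicativity, the support contains arbitrarily large $n$ with $\val_q(n) \ge N$ for all $q \in \Sigma$.
For such $n$, the bound on $\gcd(n,n')$ gives $\val_q(n')<N$ for all $q \in \Sigma$.
This leaves finitely many possibilities for $n'$, contradicting $n' \ge \lfloor n/N \rfloor$.
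\end{proof}

\begin{lemma} \label{l:spread}
The sequence $h$ is a quasi-polynomial.
\end{lemma}

\begin{proof}
We may assume that $h$ is not eventually zero.
Choose $L$ such that $\cP_L$ contains all quasi-polynomials in $E$, and put $W \coloneqq E+\cP_L$.
As $W$ is finite-dimensional, there are $T_1<T_2$ such that an element of $W$ vanishing on $[0,T_1)$ is zero, and one vanishing on $[T_1,T_2)$ vanishes on $[T_1,\infty)$.
By Lemma~\ref{l:support}, there are a prime $q>\max\{k,T_2\}$ and a power $n>1$ of $q$ with $h(n) \ne 0$.
Every residue class modulo $q$ misses $[0,T_1)$ or $[T_1,T_2)$.
Therefore an element of $W$ supported on a single class modulo $q$ is eventually zero.

Let $Q$ and $s$ be as in Lemma~\ref{l:seed}.
Fix a power $u>1$ of $n$ with $u \equiv 1 \pmod{2k}$, and then $N$ with $p^{\val_p(N)-\val_p(u-1)} \ge Q$.
Call a residue class modulo $N$ \emph{good} if $h_{N,b}$ is a quasi-polynomial for its representative $b \in [0,N)$.
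We have to show that every $b$ is good.

\emph{If $nb$ is good, then $b$ is good.}
Indeed, let $0 \le b<N$ and write $nb=Nj+b'$ with $0 \le b'<N$.
Then $h_{N,b'} \in \cP_L$, so the sequence
\[
m \mapsto h_{N,b'}(nm+j)-h(n)h_{N,b}(m)=h\big(n(Nm+b)\big)-h(n)h(Nm+b)
\]
lies in $W$.
It vanishes unless $q \mid Nm+b$, and so it is eventually zero.
Since $h(n) \ne 0$, it follows that $b$ is good.

\emph{If $p \nmid b$, then some $u^ib$ is good.}
By \eqref{eq:lte}, the integers $(u^i-1)/(u-1)$ with $0 \le i<N$ are pairwise incongruent modulo $N$, so they represent all classes.
Hence
\[
u^ib=b+(u-1)b\cdot\frac{u^i-1}{u-1}
\]
runs through all classes modulo $N$ that are congruent to $b$ modulo $\delta \coloneqq \gcd((u-1)b,N)$.
Their representatives in $[0,N)$ form an arithmetic progression with $N/\delta \ge Q$ terms, whose difference $\delta$ is coprime to $Q$.
One of them is congruent to $sN$ modulo $Q$, and it is good by Lemma~\ref{l:seed}.

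The two statements show that $b$ is good if $p \nmid b$.
If $p \mid b$, then $h_{N,b}=0$, since $p \mid N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:regular}]
If $h$ is eventually zero, take $r=0$ and $\chi=h$.
Otherwise, Lemma~\ref{l:spread} gives $L \in \N$ and polynomials $A_n \in K[X]$, not all zero and depending only on $n$ modulo $L$, such that $h(n)=A_n(n)$ for $n \ge L$.
Let $n \in \N$.
For all large $m \equiv 1 \pmod{nL}$ we have $h(n)A_1(m)=h(nm)=A_n(nm)$, and therefore
\[
h(n)A_1(X)=A_n(nX).
\]
In particular $A_1 \ne 0$; let $r$ be its degree.
Comparing coefficients of $X^r$ shows that the multiplicative function $\chi(n) \coloneqq h(n)/n^r$ depends only on $n$ modulo $L$.
\end{proof}

\section{Regularity of multiplicative Mahler series} \label{sec:mahler}

We now turn to the other half of the theorem.

\begin{proposition} \label{p:mahler}
If $F=\sum_{n \ge 0}f(n)x^n$ is $k$-Mahler and $f$ is multiplicative, then $f$ is $k$-regular.
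\end{proposition}

Linear independence of $K$-valued sequences is preserved by field extensions, so in this section we may assume that $K$ is algebraically closed.
We also assume $F \ne 0$.

\subsection{Coordinates for the kernel}
Fix an equation \eqref{eq:mahler}.
Let $\Gamma \subseteq K^\times$ be the group generated by the nonzero roots of $P_0$, and let $R \subseteq K(x)$ be the ring of rational functions without poles in $K^\times \setminus \Gamma$.

\begin{lemma} \label{l:coordinates}
There are $K(x)$-linearly independent $G_1,\dots,G_d \in \laurent$ such that every $F_{N,b}$ lies in $V=RG_1+\dots+RG_d$.
\end{lemma}

\begin{proof}
Since $x-\gamma$ divides $x^k-\gamma^k$, every element of $R$ has the form $A(x)/C(x^k)$, where $A \in K[x^{\pm1}]$ and $C \in K[x]$ has all its roots in $\Gamma$.
Thus $\Delta_jR \subseteq R$ by \eqref{eq:cartier}.
Let $V \coloneqq \sum_{i=0}^{s-1}RF(x^{k^i})$.
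As $P_0$ is a unit of $R$, equation \eqref{eq:mahler} gives $V \subseteq \sum_{i=1}^{s}RF(x^{k^i})$, whence $\Delta_jV \subseteq V$.
By \eqref{eq:sections}, all $F_{N,b}$ lie in $V$.
The ring $R$ is a localization of $K[x]$, so it is a principal ideal domain, and the finitely generated torsion-free module $V$ has a basis $G_1,\dots,G_d$.
\end{proof}

Let $a_{N,b} \in R^d$ be the coordinate column of $F_{N,b}$.
For $\beta \in \Gamma$, let $\nu_N(\beta) \ge 0$ be the largest pole order at $\beta$ among the entries of the $a_{N,b}$ with $b \in \Z$.
Because $a_{N,b+N}=x^{-1}a_{N,b}$, only $b$ modulo $N$ matters here.
So for each fixed $N$, the function $\nu_N$ takes finite values and has finite support.
Our task is to make this uniform in $N$.

The finitely generated group $\Gamma$ contains only finitely many roots of unity, say $\tau$ of them.
Fix a prime $q \equiv 1 \pmod{k\tau}$.
Then $\Gamma$ has no element of order $q$ or $q^2$, and $\beta^q=\beta$ for every root of unity $\beta \in \Gamma$.
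In this section, multiplicativity enters only through the next lemma.

\begin{lemma} \label{l:twist}
There are $B \in K(x)^{d \times d}$ and $0 \ne D \in K[x]$ such that $DB$ has polynomial entries and, for all $N$ and $b$,
\begin{equation} \label{eq:twist}
D(x)\big(a_{N,qb}(x)-B(x)\,a_{N,b}(x^q)\big) \quad\text{has no pole in } \Gamma.
\end{equation}
\end{lemma}

\begin{proof}
Consider
\[
\begin{split}
\Psi(x) &\coloneqq \sum_{\omega^q=1}F_{N,qb}(\omega x)-qf(q)F_{N,b}(x^q)\\
&=q\sum_{m \in \Z}\Big(f\big(q(Nm+b)\big)-f(q)f(Nm+b)\Big)x^{qm}.
\end{split}
\]
Only the $m$ with $q \mid Nm+b$ contribute, and they form one class $m_0$ modulo $q$.
Hence $\Psi(x)=\xi^{-qm_0}\Psi(\xi x)$ for a primitive $q^2$-th root of unity $\xi$.
Solving this identity for its two untwisted terms expresses
\begin{equation} \label{eq:untwisted}
F_{N,qb}(x)-qf(q)F_{N,b}(x^q)
\end{equation}
as a $K$-linear combination of series $G(\eta x^e)$ with $G \in V$, $e \in \{1,q\}$, and $\eta^{q^2}=1 \ne \eta$.

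Choose a $K(x)$-linear map $\lambda\colon \laurent \to K(x)^d$ sending $G_1,\dots,G_d$ to the standard basis.
Let $D$ be a common denominator of the finitely many vectors $\lambda(G_l(\eta x^e))$ with $\eta^{q^2}=1$ and $e \in \{1,q\}$, and let $B$ have the columns $qf(q)\lambda(G_l(x^q))$.
Then $\lambda$ maps \eqref{eq:untwisted} to $a_{N,qb}(x)-B(x)a_{N,b}(x^q)$.
On the other hand, for $G=\sum_l \rho_lG_l$ with $\rho_l \in R$,
\[
\lambda\big(G(\eta x^e)\big)=\sum_{l=1}^d \rho_l(\eta x^e)\,\lambda\big(G_l(\eta x^e)\big).
\]
If $\eta \ne 1$ and $\beta \in \Gamma$, then $\eta\beta^e \in K^\times \setminus \Gamma$, so $\rho_l(\eta x^e)$ has no pole at $\beta$.
This proves \eqref{eq:twist}.
\end{proof}

\subsection{Bounding the poles}
We use repeatedly that, for $\rho \in K(x)$ and $\beta \ne 0$, the pole order of $\rho(x^q)$ at $\beta$ equals that of $\rho$ at $\beta^q$.

\begin{lemma} \label{l:non-torsion}
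If $\beta \in \Gamma$ has infinite order, then $\nu_N(\beta) \le \deg D$ for all $N$.
For all but finitely many such $\beta$, we have $\nu_N(\beta)=0$ for all $N$.
\end{lemma}

\begin{proof}
Multiplication by $q$ permutes the classes modulo $N$, so Lemma~\ref{l:twist} gives $\nu_N(\beta) \le \ord_\beta D+\nu_N(\beta^q)$.
The points $\beta^{q^i}$ are distinct and $\nu_N$ has finite support.
Iterating, we obtain
\[
\nu_N(\beta) \le \sum_{i \ge 0}\ord_{\beta^{q^i}}D \le \deg D.
\]
The sum is zero unless some $\beta^{q^i}$ is a root of $D$.
This happens for only finitely many $\beta$, because in a finitely generated abelian group an element of infinite order is a power of only finitely many elements.
\end{proof}

The roots of unity in $\Gamma$ are fixed by $x \mapsto x^q$, and there we compare leading coefficients.

\begin{lemma} \label{l:torsion}
If $\beta \in \Gamma$ is a root of unity, then $\nu_N(\beta)$ is bounded independently of $N$.
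\end{lemma}

\begin{proof}
For expressions depending on $N$ and $b$, write $\approx$ if the pole order of their difference at $\beta$ is bounded independently of $N$ and $b$.
This relation is preserved by multiplication with a fixed matrix over $K(x)$ and, since $\beta^q=\beta$, by the substitution $x \mapsto x^q$.
By \eqref{eq:twist} we have $a_{N,qb}(x) \approx B(x)a_{N,b}(x^q)$.
Induction on $i$ gives
\[
a_{N,q^ib}\big(x^{q^{d-i}}\big) \approx B_i(x)\,a_{N,b}\big(x^{q^d}\big) \qquad (0 \le i \le d),
\]
where $B_0$ is the identity matrix and $B_{i}(x)=B(x^{q^{d-i}})B_{i-1}(x)$.

Fix $1 \le l \le d$, and let $\alpha_{N,b}$ be the $l$-th entry of $a_{N,b}$.
The $l$-th rows of $B_0,\dots,B_d$ are $d+1$ vectors in $K(x)^d$.
They satisfy a linear relation with coefficients $c_0,\dots,c_d \in K[x]$ not all vanishing at $\beta$.
Consequently there is a constant $C \ge 0$ such that, for all $N$ and $b$,
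\begin{equation} \label{eq:scalar}
\sum_{i=0}^d c_i(x)\,\alpha_{N,q^ib}\big(x^{q^{d-i}}\big) \quad\text{has pole order at most $C$ at $\beta$}.
\end{equation}

Now fix $N$, let $\nu$ be the largest pole order at $\beta$ among the $\alpha_{N,b}$, and suppose $\nu>C$.
Let $y(b)$ be the value of $(x-\beta)^\nu\alpha_{N,b}$ at $\beta$.
The function $y\colon \Z \to K$ is nonzero, and it has period $N\tau$ because $y(b+N)=\beta^{-1}y(b)$.
Multiply the sum in \eqref{eq:scalar} by $q^{d\nu}(x-\beta)^\nu$ and evaluate at $\beta$.
Since $(x^{q^j}-\beta)/(x-\beta)$ takes the value $q^j$ there, the result is
\[
\sum_{i=0}^d c_i(\beta)\,q^{i\nu}\,y(q^ib)=0 \qquad\text{for all } b \in \Z.
\]
In other words $P(q^\nu T)y=0$, where $P(X) \coloneqq \sum_i c_i(\beta)X^i \ne 0$ and $T$ is the operator $(Ty)(b)=y(qb)$ on functions $\Z/N\tau\Z \to K$.
As $q$ is coprime to $N\tau$, the operator $T$ has finite order, so its eigenvalues are roots of unity.
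Hence $P(q^\nu\zeta)=0$ for some root of unity $\zeta$.
In characteristic $0$, each root of $P$ has the form $q^\nu\zeta$ for at most one $\nu$.
Since $P$ does not depend on $N$, only finitely many values of $\nu$ can occur.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mahler}]
The $a_{N,b}$ have no poles in $K^\times \setminus \Gamma$, and $\Gamma$ contains only finitely many roots of unity.
So Lemmas~\ref{l:non-torsion} and~\ref{l:torsion} provide a nonzero $D_1 \in K[x]$ with $D_1a_{N,b} \in K[x^{\pm1}]^d$ for all $N$ and $b$.
Every $F_{N,b}$ then lies in the $K[x^{\pm1}]$-module generated by $G_1/D_1,\dots,G_d/D_1$, and Lemma~\ref{l:criterion} applies.
\end{proof}

\section{Completing the proof} \label{sec:finish}

Only the values of $f$ on the powers of $p$ remain to be described.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The sequence $f$ is $k$-regular by Proposition~\ref{p:mahler}.
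Let $p$ be a prime divisor of $k$.
If $f$ vanishes on $\N$, take $g=1$, $r=0$, and $\chi=0$.
Otherwise $f(1)=1$.
Take $r$ and $\chi$ from Proposition~\ref{p:regular} and put $g(i) \coloneqq f(p^i)$.
Then $g(0)=1$ and \eqref{eq:main} holds, and we must check that $g$ is an LRS.

Suppose $k=p^a$.
By regularity there is a nontrivial relation $\sum_{e=0}^t c_ef(k^em)=0$ valid for all $m$.
Taking $m=p^i$ gives $\sum_{e=0}^t c_eg(i+ae)=0$ for all $i \ge 0$, as required.

If instead $k$ has a prime divisor $p' \ne p$, let $r'$ and $\chi'$ be given by Proposition~\ref{p:regular} for $p'$.
Then $g(i)=p^{ir'}\chi'(p^i)$.
This is an LRS, since $i \mapsto \chi'(p^i)$ is eventually periodic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:composite}]
Let $p \ne p'$ be prime divisors of $k$, with corresponding pairs $(r,\chi)$ and $(r',\chi')$ from Proposition~\ref{p:regular}.
For $p \nmid m$ we have $f(p^im)=p^{ir'}\chi'(p^i)\,m^r\chi(m)$.
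If $\chi$ and $\chi'$ are both eventually zero, then so is $f$, and we take the exponent $0$ and $\psi=f$.

Otherwise we may assume that $\chi$ is periodic and nonzero.
Then $f(m)=m^r$ on an arithmetic progression of integers coprime to $pp'$, which forces $\chi'$ to be periodic and $r'=r$.
Put $\psi(n) \coloneqq f(n)/n^r$.
Let $L$ be a common period of $\chi$ and $\chi'$ divisible by $pp'$, and write $L=L_1L_2$ with $L_1$ a power of $p$ and $p \nmid L_2$.
Given $n=p^im$ with $p \nmid m$, choose $a$, $b \in \N$ such that $a$, $b$, $n$ are pairwise coprime and
\[
a \equiv m \pmod{L_1}, \qquad ap^i \equiv 1 \pmod{L_2}, \qquad ab \equiv 1 \pmod L.
\]
Modulo $(L_1,L_2)$, the residues of $ap^i$ are $(n,1)$ and those of $bm$ are $(1,n)$.
As $\psi(ab)=1$, we find that $\psi(n)=\psi(abn)=\chi'(ap^i)\chi(bm)$ depends only on $n$ modulo $L$.
\end{proof}

\begin{remark}
A nonzero rational series $F$ is $6$-Mahler, because $F(x^6)/F(x) \in K(x)$.
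So Corollary~\ref{c:composite} reproves Theorem~\ref{t:algebraic} for rational series, though not for general algebraic ones.
An automatic sequence is regular, and our derivation of \eqref{eq:main} used only regularity.
Since such a sequence takes finitely many values, we can take $r=0$, and the LRS $g$ is eventually periodic.
This reproves Theorem~\ref{t:automatic}.
\end{remark}

\begin{thebibliography}{BCCD19}
\small

\bibitem[AB17]{AB17}
B.~Adamczewski and J.~P. Bell, A problem about Mahler functions,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 17 (2017), 1301--1355.

\bibitem[ABS23]{ABS23}
B.~Adamczewski, J.~Bell, and D.~Smertnig, A height gap theorem for coefficients of Mahler functions,
\emph{J. Eur. Math. Soc.} 25 (2023), 2525--2571.

\bibitem[AS92]{AS92}
J.-P. Allouche and J.~Shallit, The ring of $k$-regular sequences,
\emph{Theoret. Comput. Sci.} 98 (1992), 163--197.

\bibitem[BBC12]{BBC12}
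J.~P. Bell, N.~Bruin, and M.~Coons, Transcendence of generating functions whose coefficients are multiplicative,
\emph{Trans. Amer. Math. Soc.} 364 (2012), 933--959.

\bibitem[BCCD19]{BCCD19}
J.~P. Bell, F.~Chyzak, M.~Coons, and P.~Dumas, Becker's conjecture on Mahler functions,
\emph{Trans. Amer. Math. Soc.} 372 (2019), 3405--3423.

\bibitem[Bec94]{Bec94}
P.-G. Becker, $k$-regular power series and Mahler-type functional equations,
\emph{J. Number Theory} 49 (1994), 269--286.

\bibitem[Bel05]{Bel05}
J.~P. Bell, A generalization of Cobham's theorem for regular sequences,
\emph{S\'em. Lothar. Combin.} 54A (2005/07), Art. B54Ap.

\bibitem[Bez95]{Bez95}
J.-P. B\'ezivin, Fonctions multiplicatives et \'equations diff\'erentielles,
\emph{Bull. Soc. Math. France} 123 (1995), 329--349.

\bibitem[BS26]{BS26}
J.~Bell and D.~Smertnig, Mahler series with multiplicative coefficient sequences,
arXiv:2603.23456 (2026).

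\bibitem[Kem57]{Kem57}
J.~H.~B. Kemperman, A general functional equation,
\emph{Trans. Amer. Math. Soc.} 86 (1957), 28--56.

\bibitem[Kis15]{Kis15}
T.~Kisielewski, Criteria for regularity of Mahler power series and Becker's conjecture,
arXiv:1512.04326 (2015).

\bibitem[KK19]{KK19}
O.~Klurman and P.~Kurlberg, A note on multiplicative automatic sequences, II,
arXiv:1905.10897 (2019).

\bibitem[KLM22]{KLM22}
J.~Konieczny, M.~Lema\'nczyk, and C.~M\"ullner, Multiplicative automatic sequences,
\emph{Math. Z.} 300 (2022), 1297--1318.

\bibitem[Kon19]{Kon19}
J.~Konieczny, On multiplicative automatic sequences,
arXiv:1905.11981 (2019).

\end{thebibliography}

\end{document}
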